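\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\eps}{\epsilon}
\newcommand{\sq}{$\square$}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ve}{\operatorname{Vec}}

\title{Centers of generalized Haagerup categories of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the modular data of the Drinfeld center of every generalized
Haagerup category whose group of invertible objects has even order $n$. They
are built from two metric groups, of orders $n^2$ and $n^2+4$, as conjectured
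by Grossman and Izumi. We also prove that the Sylow 2-subgroup of the group of
invertible objects is cyclic or is the product of $\BZ/2$ and a cyclic group.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\BC$. Let $A$ be a finite abelian group of order $n$. A
generalized Haagerup category for $A$ is a fusion category $\cC$ with simple
objects $\alpha_g,\rho_g$ ($g\in A$) and fusion rules
$$\alpha_g\alpha_h=\alpha_{g+h},\quad
\alpha_g\rho_h=\rho_h\alpha_{-g}=\rho_{g+h},\quad
\rho_g\rho_h=\alpha_{g-h}+\Sigma,\quad\mbox{where }\Sigma=\sum_{k\in A}\rho_k,$$
in which the $\alpha_g$ span a copy of $\Ve_A$ with trivial associator. Such a
category is Galois conjugate to a pseudo-unitary one, see
\cite[Theorem IV.3.6]{Th}. So we assume that $\cC$ is pseudo-unitary, with its
positive spherical structure. Unitarity is not assumed.

These categories were introduced by M.~Izumi \cite{I1,I2}. The group $\BZ/3$
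gives the Haagerup subfactor, and the Asaeda--Haagerup subfactor is derived
from $\BZ/4\times\BZ/2$, see \cite{GIS}. Their centers $\cZ(\cC)$ are among
the main examples of exotic modular categories. For odd $n$, D.~Evans and
T.~Gannon \cite{EG1,EG2} conjectured that the complicated part of the modular
data of $\cZ(\cC)$ comes from a quadratic form on a group of order $n^2+4$.
This was recently proved by T.~Gannon, A.~Schopieray and H.~Yadav \cite{GSY}.

For even $n$ the center has nontrivial invertible objects, as well as simple
objects of half the usual dimension. P.~Grossman and M.~Izumi computed it for
several small groups in \cite{GI1}. In \cite{GI2} they wrote down five families
of potential modular data. They conjectured that the third family describes
$\cZ(\cC)$ when $A$ has a unique element of order 2; the evidence consisted of
two known instances and numerical computations. Their fourth family accounts
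for $A=\BZ/2\times\BZ/2$ and for the Asaeda--Haagerup categories. In this note
we compute the modular data for all groups $A$ of even order.

For an abelian group $H$ put $H_2=\{h:2h=0\}$. Put $w_h=1$ for $h\in H_2$ and
$w_h=2$ otherwise. A metric group $(H,q)$ is a finite abelian group with a
nondegenerate quadratic form $q:H\to\BC^*$. We write
$\langle h,h'\rangle=q(h+h')/(q(h)q(h'))$ and define a matrix indexed by
$H/\pm1$:
$$S^H_{h,h'}=\frac{\sqrt{w_hw_{h'}}}{2\sqrt{|H|}}
\left(\langle h,h'\rangle+\langle h,h'\rangle^{-1}\right).$$
Let $G=A\times\hat A$ with $q(g,\chi)=\chi(g)$, and put
$$N=n^2+4,\qquad \delta=\dim(\rho_g)=\tfrac12(n+\sqrt N),\qquad\eps=\delta^2.$$
The unitary $S$-matrix of $\cZ(\cC)$ acts on a space $\cV$ with orthonormal
basis $e_W$ indexed by the simple objects.

{\bf Main Theorem.} Assume that $n$ is even.

(a) The Sylow 2-subgroup of $A$ is cyclic or is the product of $\BZ/2$ and a
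cyclic group. The invertible objects of $\cZ(\cC)$ form a group $K\cong A_2$.

(b) There are a metric group $(\Gamma,q)$ with $|\Gamma|=N$, $|\Gamma_2|=4$,
$\sum_\Gamma q=-\sqrt N$, and embeddings $K\subset G_2$, $K\subset\Gamma_2$,
such that the simple objects of $\cZ(\cC)$ are as follows.
$$\begin{array}{lll}
\mbox{label}&\mbox{objects}&\mbox{dimensions}\\ \hline
k\in K& k,\ kY& 1,\ \eps\\
h\in G\setminus G_2& W_h=W_{-h}&\eps+1\\
h\in \Gamma\setminus\Gamma_2& W_h=W_{-h}&\eps-1\\
h\in G_2\setminus K& W_h^+,\ W_h^-&(\eps+1)/2\\
h\in \Gamma_2\setminus K& W_h^+,\ W_h^-&(\eps-1)/2
\end{array}$$
Each is self-dual, and its twist is the value of $q$ at its label.

(c) Put $f_h=e_{W_h}$ or $f_h=(e_{W_h^+}+e_{W_h^-})/\sqrt2$, according to the
type of $h$, and $p_h=(e_{W_h^+}-e_{W_h^-})/\sqrt2$. Put
$f_k=(e_{kY}+e_k)/\sqrt2$ for $k\in K\subset G$ and
$f_k=(e_{kY}-e_k)/\sqrt2$ for $k\in K\subset\Gamma$. In the basis formed by the
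$f_h$ for $G$, the $f_h$ for $\Gamma$, and the $p_h$, we have
$$S=S^G\oplus(-S^\Gamma)\oplus S^0.$$

(d) Let $|A_2|=2$ and $K=\{0,z\}$. Then $q(z)=(-1)^{n/2}$. For a suitable
ordering, the two labels in $G_2\setminus K$ followed by the two labels in
$\Gamma_2\setminus K$ have $q=1,1,i,-i$, and
$$S^0=\frac12\left(\begin{array}{rrrr}
1&1&1&1\\1&1&-1&-1\\1&-1&-1&1\\1&-1&1&-1\end{array}\right).$$

(e) Let $|A_2|=4$ and $\kappa=(-1)^{n/4}$. Then $K=\Gamma_2$, the form $q$ is
nondegenerate on $K$, and $\sum_Kq=2\kappa$. For nonzero
$h,h'\in G_2\cap K^\perp$ and $k,k'\in K$,
$$S^0_{h+k,\,h'+k'}=\tfrac12\,\kappa\,q(h)\,\langle k,k'\rangle\,\delta_{h,h'}.$$

In case (d) these are modular data of the third type of \cite{GI2}. In case (e)
they are the product of pointed data and data of the fourth type, with groups
of orders $n^2/4$ and $n^2/4+1$. For unitary categories the part indexed by $G$
is essentially in \cite{GI1}. The main new points are the existence of
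$(\Gamma,q)$ and the restriction on $A$.

The theorem does not construct any category, and it leaves open the following

{\bf Question.} For which groups $A$ of even order does a generalized Haagerup
category exist, and which metric groups $\Gamma$ occur?

{\bf Remark.} We use both the self-duality of the $\rho_g$ and the triviality
of the associator on $A$. In particular the categories of even order in
\cite{SWY}, whose noninvertible simple objects are not self-dual, are not
covered.

\section{Proof of the Main Theorem}
We follow the strategy of V.~Ostrik's classification in rank 2 \cite{O1}. The
fusion rules determine the simple objects of the center through the induction
functor, and the identities valid in a modular category then determine the
rest. First we list the simple objects, using a count of Frobenius--Schur
indicators. Next we split $S$ into three blocks. The unknown block defines a
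commutative ring, and we show that it is the ring of even elements in a group
ring. The idea of recovering the group from such a ring is used for odd $n$ in
\cite{GSY}, where the multiplication is found from Galois symmetry and the
Frobenius at 2. In our case 2 divides the dimension, and we compare first and
second moments of the structure constants instead.

\subsection{The simple objects of the center are self-dual}
Put $a=|A_2|=|A/2A|$ and $\cZ=\cZ(\cC)$. The category $\cZ$ is modular with
trivial central charge, see \cite{M1}. Let $F:\cZ\to\cC$ be the forgetful
functor and $I$ its adjoint, so that $FI(X)=\bigoplus_{X'}X'\otimes X\otimes
X'^*$, the sum over simple $X'\in\cC$. We have
$$\eps-1=n\delta,\qquad \eps+1=\delta\sqrt N,\qquad \dim(\cC)=n(\eps+1).$$
For simple $W\in\cZ$ let $d_W$ be its dimension and $\theta_W$ its twist, and
put $s_W=S_{\be W}=d_W/\dim(\cC)$. The formula $\omega_W(V)=S_{WV}/s_W$ defines
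a character of the Grothendieck ring of $\cZ$. Let $T$ be the diagonal matrix
of twists. We use two known results.

(F1) \cite[Theorems 2.5 and 2.13]{O2}. The simple summands $Z_E$ of $I(\be)$
correspond to the irreducible representations $E$ of the Grothendieck ring of
$\cC$. They have twist 1. The number $1/s_{Z_E}$ is the formal codegree of $E$,
and $\omega_{Z_E}(V)$ is the scalar by which $F(V)$ acts on $E$.

(F2) \cite[Theorems 4.1 and 7.5]{NS}. The Frobenius--Schur indicators of simple
objects $X\in\cC$ and $W\in\cZ$ are
$$\nu_j(X)=\sum_W[F(W):X]\,s_W\theta_W^j,\qquad
\nu_2(W)=\sum_{U,V}N_{UV}^Ws_Us_V\,\theta_U^2\theta_V^{-2}.$$

The representations $E$ are the following.
\begin{itemize}
\item Two characters $\phi_\pm$ with $\alpha_g\mapsto1$ and
$\Sigma\mapsto\eps^{\pm1}-1$, of codegree $n(\eps^{\pm1}+1)$. They give
$Z_{\phi_+}=\be$ and an object $Y=Z_{\phi_-}$ of dimension $\eps$.
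\item For each $\chi\in\hat A$ of order 2, two characters with
$\alpha_g\mapsto\chi(g)$ and $\rho_g\mapsto\pm\chi(g)$, of codegree $2n$. They
give objects $P_\chi^\pm$ of dimension $(\eps+1)/2$.
\item $(n-a)/2$ representations of dimension 2 and codegree $n$. They give
objects of dimension $\eps+1$.
\end{itemize}

Let $m_W$ be the number of invertible summands of $F(W)$. Put
$\gamma_W(g)=[F(W):\rho_g]$ and let $\gamma_W$ be the mean value of this
function. Since $F(W)$ commutes with all $\alpha_h$, the function is constant
on cosets of $2A$; thus $a\gamma_W\in\BZ$. By (F1) and the symmetry of $S$,
\begin{equation}\label{dim}
d_W=m_W+\gamma_W(\eps-1),\qquad
\omega_W(Y)=\frac{m_W\eps-\gamma_W(\eps-1)}{d_W}.
\end{equation}
As $\eps$ is irrational, $d_W$ determines $m_W$ and $\gamma_W$.

{\bf Lemma 2.1.} We have $F(Y)=\be\oplus\Sigma$ and $\nu_2(\rho_g)=1$ for all
$g$.

{\bf Proof.} By \eqref{dim}, $m_Y=\gamma_Y=1$ and $\omega_P(Y)=1$ for
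$P=P_\chi^+$. By (F1), $\omega_P(Y)=1+\sum_g\chi(g)\gamma_Y(g)$. So
$\gamma_Y(\cdot)$ is orthogonal to all nontrivial characters of $A/2A$, and
$F(Y)=\be\oplus\Sigma$. The object $Y$ is self-dual, being the only summand of
$I(\be)$ of its dimension. An isomorphism $Y\cong Y^*$ restricts to each simple
summand of $F(Y)$, since these are self-dual and distinct. Hence all of them
have indicator $\nu_2(Y)$, and one of them is $\be$. \sq

{\bf Lemma 2.2.} Every simple $W\in\cZ$ is self-dual, and $\gamma_W(g)\le1$ for
all $g$. If $\gamma_W=0$ then $W$ is invertible. The functor $F$ embeds the
group $K$ of invertible objects into $A_2$. Moreover
\begin{equation}\label{counts}
\sum_Wm_W=n^2+a^2,\qquad \sum_W\gamma_W(1-\gamma_W)=2(a-1).
\end{equation}

{\bf Proof.} Put $\zeta(V)=\sum_US_{VU}s_U\theta_U^2$. Substituting the
Verlinde formula in the second formula of (F2) and using the unitarity of $S$
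we get
$$\sum_WS_{VW}\nu_2(W)=|\zeta(V)|^2/s_V.$$
Take $V=Z_{\phi_\pm}$ and $x=\eps^{\pm1}-1$, so that $x^2=n^2(1+x)$. The
indicator $\nu_2(\alpha_g)$ is 1 for $g\in A_2$ and 0 otherwise. So (F1), (F2)
and Lemma 2.1 give $\zeta(V)=s_V\sum_X\phi_\pm(X)\nu_2(X)=s_V(a+x)$. Thus
$\sum_W(m_W+\gamma_Wx)\nu_2(W)=(a+x)^2$ for both values of $x$, that is
\begin{equation}\label{ind}
\sum_Wm_W\nu_2(W)=n^2+a^2,\qquad\sum_W\gamma_W\nu_2(W)=n^2+2a.
\end{equation}
On the other hand, the fusion rules give
\begin{equation}\label{hom}
\sum_W\gamma_W(g)\gamma_W(g')=[FI(\rho_g):\rho_{g'}]=
\begin{cases}n^2+2a&\mbox{if }g-g'\in2A,\\ n^2&\mbox{otherwise.}\end{cases}
\end{equation}
Therefore $\sum_{W,g}\gamma_W(g)\bigl(\gamma_W(g)-\nu_2(W)\bigr)=0$. All terms
are nonnegative. So $\gamma_W(g)\le1$, and $\nu_2(W)=1$ whenever $\gamma_W>0$.

The objects with $\gamma_W=0$ span a fusion subcategory $\cK$. The only summand
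of $I(\be)$ in $\cK$ is $\be$, as the others have irrational dimension. Hence
$F$ is fully faithful on $\cK$, and a simple $W\in\cK$ has $F(W)=\alpha_g$.
Here $2g=0$ because $F(W)$ commutes with $\rho_0$. So $W$ is self-dual and
$\nu_2(W)=1$ in this case too. Now \eqref{counts} follows from \eqref{ind} and
from the equality $\sum_W\gamma_W^2=n^2+2$, which is the average of
\eqref{hom}. \sq

Consequently $S$ is real, $S^2=1$ and $STS=T^{-1}ST^{-1}$. We write $(\ ,\ )$
for the bilinear form on $\cV$ in which the $e_W$ are orthonormal. For $k\in K$
let $b(k,W)=\pm1$ be the double braiding of $k$ and $W$. Then
$S_{kV,W}=b(k,W)S_{VW}$ and $\theta_{kW}=b(k,W)\theta_k\theta_W$.

\subsection{The group $A_2$ has at most four elements}
For $W\in\cZ$ let $W_0$ be the sum of the invertible summands of $F(W)$. The
half-braiding makes $W_0$ an object of $\cZ(\Ve_A)$, which is the pointed
modular category attached to $(G,q)$. For $x\in G$ put
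$\iota(x)=\sum_W[W_0:x]e_W$. By Lemma 2.2, $\iota(x)=\iota(-x)$. We have
\begin{equation}\label{iota}
T\iota(x)=q(x)\iota(x),\qquad S\iota(x)=\frac1n\sum_{y\in G}\langle x,y\rangle
\iota(y).
\end{equation}
Indeed, $\cV$ is the skein space of the torus with coefficients in $\cC$. An
element of the tube algebra corresponds to the vector of its traces on the
simple modules, and $S,T$ act as mapping classes; see \cite[\S5]{M1} and
\cite{Ki}. The map $\iota$ is the map of skein spaces induced by
$\Ve_A\subset\cC$, so it commutes with mapping classes.

Sum the second formula in \eqref{iota} over $x\in\{g\}\times\hat A$. We get, for
every $V\in\cZ$,
\begin{equation}\label{trace}
\sum_W[F(W):\alpha_g]\,s_W\,\omega_W(V)=
\operatorname{Tr}\bigl(g,\Hom(\be,F(V))\bigr),
\end{equation}
where $g$ acts through the half-braiding of $V$. We have
$FI(\alpha_g)=n(\alpha_g+\alpha_{-g}+\Sigma)$. So for $V=Z_\phi$ with $\phi$ a
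character, the left side of \eqref{trace} is
$s_V\phi(FI(\alpha_g))=\phi(\alpha_g)$. Hence $Y_0$ is the unit object and
$(P_\chi^\pm)_0=(0,\chi)$.

{\bf Lemma 2.3.} The simple objects with $m_W>0$ are as follows. For each pair
$\pm x$ in $G\setminus G_2$ there is one object $W_x$ with $W_0=x\oplus(-x)$;
it has $\gamma_W=1$. For each $x\in G_2$ there are two objects $W,W'$ with
$W_0=W'_0=x$; they have $\gamma_W+\gamma_{W'}=1$.

{\bf Proof.} The half-braiding of $I(\alpha_g)$ with $A$ permutes the summands
$X'\otimes\alpha_g\otimes X'^*$ freely, with two orbits. Hence
$I(\alpha_g)_0=\bigoplus_\chi(g,\chi)\oplus\bigoplus_\chi(-g,\chi)$. Thus for
$x=(g,\chi)$ the sum
$$\sum_W[F(W):\alpha_g]\,[W_0:x]$$
equals 1 if $g\notin A_2$ and 2 if $g\in A_2$. The objects $W$ contributing to
it are summands of $I(\alpha_g)$, and $W_0$ is self-dual. So for $x\notin G_2$
exactly one $W$ contributes, and $W_0=x\oplus(-x)$. For $x\in G_2$ we get
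$\sum_W[W_0:x]\le2$, with equality only if there are two objects with $W_0=x$.
By \eqref{counts} equality holds for all $x\in G_2$. Finally, the coefficient
of $e_\be$ in \eqref{iota} gives $\sum_W[W_0:x]d_W=\eps+1$, which determines
the values of $\gamma$. \sq

{\bf Lemma 2.4.} For each $g\in A_2$ exactly one of the $a$ pairs $W,W'$ with
labels $(g,\chi)\in G_2$ has the form $k,kY$ with $k\in K$. The other pairs
have $\gamma_W=\gamma_{W'}=1/2$.

{\bf Proof.} The element $g$ acts on $\Hom(\be,F(Y\otimes Y))=\End(F(Y))$ by
permuting the $n+1$ minimal idempotents according to conjugation by $\alpha_g$.
As $2g=0$, this action is trivial. Formula \eqref{trace} for
$V=\be,Y,Y\otimes Y$ now gives
$$\sum_W[F(W):\alpha_g]\,s_W\,(\omega_W(Y)-1)^2=n.$$
By \eqref{dim} the objects with $m_W=2$ contribute nothing. For a pair $W,W'$
with $\gamma_W=\gamma$ we have $\omega_W(Y)=d_{W'}/d_W$ and $s_W+s_{W'}=1/n$.
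So the pair contributes $\beta/n$, where
$$\beta=\frac{(d_W-d_{W'})^2}{d_Wd_{W'}}=
\frac{(1-2\gamma)^2n^2}{1+\gamma(1-\gamma)n^2}.$$
Thus the $a$ numbers $\beta$ add up to $n^2$. If $0<\gamma<1$ then
$$\beta\le\frac1{\gamma(1-\gamma)}-4\le\frac{a^2}{a-1}-4<a.$$
Since $a^2\le n^2$, some pair has $\gamma\in\{0,1\}$. This pair has
$\beta=n^2$ and is of the form $k,kY$. All other pairs must have $\beta=0$.
\sq

So $K\cong A_2$, and $k\mapsto k_0$ embeds $K$ into $G_2$. The objects with
labels in $G_2\setminus K$ are the $2a(a-1)$ objects $kP_\chi^\pm$. They
contribute $a(a-1)/2$ to the second sum in \eqref{counts}. Let $\Omega$ be the
set of simple objects with $F(W)=\Sigma$, and let $\cM$ be the set of those
with $m_W=0$ and $\gamma_W<1$. We have proved

{\bf Corollary 2.1.} Either $a=4$ and $\cM$ is empty, or $a=2$ and $\cM$
consists of four objects with $\gamma_W=1/2$. \sq

\subsection{The matrix $S$ splits into three blocks}
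Let $\cV_+$ be the span of the $\iota(x)$. By \eqref{iota} it is stable under
$S$ and $T$, and $S$ acts on it by $S^G$ in the basis of the Main Theorem.

Let $W\notin K\cup KY$. By \eqref{dim}, $S_{YW}=s_W=\gamma_W/n$ if $m_W>0$, and
$-S_{YW}=s_W=\gamma_W/\sqrt N$ if $m_W=0$. Also $S_{YY}=s_\be$,
$s_Y-s_\be=1/\sqrt N$ and $b(k,Y)=1$. So the vectors
$u_k=(e_{kY}-e_k)/\sqrt2$ satisfy
\begin{equation}\label{Su}
Su_k=-\frac1{\sqrt N}\Bigl(\sum_{l\in K}b(k,l)u_l+
\sqrt2\sum_{W\in\Omega\cup\cM}b(k,W)\gamma_We_W\Bigr).
\end{equation}
Taking norms we get $|\Omega|=n^2/2$. By (F1) we also have
\begin{equation}\label{Sp}
S\bigl(e_{P_\chi^+}-e_{P_\chi^-}\bigr)=
\frac1n\sum_W\Bigl(\sum_g\chi(g)\gamma_W(g)\Bigr)e_W,
\end{equation}
and only objects with $\gamma_W=1/2$ occur on the right.

For $U\in\Omega$ define an operator $D_U$ on $\cV$ by
$$D_Uu_k=2b(k,U)u_k,\qquad D_Ue_X=-\omega_X(U)e_X\quad(X\in\Omega\cup\cM),$$
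and $D_U=0$ on the orthogonal complement of these vectors.

{\bf Lemma 2.5.} For $U\in\Omega$ and simple $V,W\notin K\cup KY$,
$$N_{UV}^W=\gamma_V\gamma_W\sum_{k\in K}b(k,U)b(k,V)b(k,W)-(D_USe_V,Se_W).$$

{\bf Proof.} By the Verlinde formula $N_{UV}^W=(\Delta Se_V,Se_W)$, where
$\Delta$ is diagonal with entries $\omega_X(U)$. This entry vanishes for
$X=W_x$, since $Se_X\in\cV_+$, and for $X=kP_\chi^\pm$ by (F1). For $X=k$ and
$X=kY$ it equals $b(k,U)(\eps-1)$ and $b(k,U)(\eps^{-1}-1)$. Hence
$$\Delta=\sum_kb(k,U)(\pi_k,\cdot\,)\pi_k-D_U,\qquad
\pi_k=\delta e_k-\delta^{-1}e_{kY}.$$
As $\delta-\delta^{-1}=n$ and $\delta+\delta^{-1}=\sqrt N$, we have
$(\pi_k,Se_W)=b(k,W)\gamma_W$ for all $W\notin K\cup KY$. \sq

Assume now that $a=2$. Let $K=\{0,z\}$, let $\chi$ be the character of order 2,
and put $P^\pm=P_\chi^\pm$ and $\xi=\chi(F(z))=(-1)^{n/2}$. Call $W$ even or
odd according to the sign $b(z,W)$. The object $z$ acts on $\cV$ by permuting
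the basis, and $zv=\pm v$ means that $Sv$ is supported on even, respectively
odd, objects. Put $\tau_W=\frac2n\sum_g\chi(g)\gamma_W(g)$. This is $\pm1$ if
$\gamma_W=1/2$ and 0 otherwise, and $\tau_{zW}=\xi\tau_W$. Put
$$p=e_{P^+}-e_{P^-},\qquad p'=\xi zp,\qquad t_1=\sum_{M\in\cM}\tau_Me_M,\qquad
\eta=\tau_{P^+}.$$
Since $Sp\perp\cV_+$, formula \eqref{Sp} reads
$Sp=\frac12(\eta p+\eta p'+t_1)$. The vector $Sp'$ is obtained from it by
multiplying the $W$-coordinate by $\xi b(z,W)$. We have $b(z,z)=q(z)^{-2}=1$,
so $b(z,P^\pm)=b(z,zP^\pm)=\xi$. Now $(Sp,Sp')=0$ forces $b(z,M)=-\xi$ for all
$M\in\cM$. Therefore
\begin{equation}\label{pp}
S(p+p')=\eta(p+p'),\qquad S(p-p')=t_1.
\end{equation}
From $(t_1,Su_0)=0$ we get $\sum_M\tau_M=0$. From $(Su_0,Su_z)=0$ we get that
the number of odd objects in $\Omega$ is $n^2/4+(1-\xi)/2$.

The twist $\theta_z$ is the value of 1 or of $\chi$ at $F(z)$, and
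$Tp=p$, $Tp'=\theta_z\xi p'$. So there are two cases. In each we apply
$STS=T^{-1}ST^{-1}$ to \eqref{pp}.

(A) $\theta_z=\xi$. Then $\eta=1$ and $S(Tt_1)=T^{-1}t_1=\overline{Tt_1}$. Also
$\theta_{zM}=-\theta_M$.

(B) $\theta_z=1$ and $\xi=-1$. Then $Tt_1=\eta t_1$, so all $\theta_M$ equal
$\eta=\pm1$.

Case (B) will be excluded in Section 2.5. In both cases $z$ acts freely on
$\cM$, because it changes the sign of $\theta_M$ or of $\tau_M$. So the space
$\BC^{\cM}$ has an orthogonal basis $t_0,t_1,t_2,t_3$ of vectors with entries
$\pm1$, such that $t_0=\sum_Me_M$, the entrywise product $t_1t_2$ is $t_3$, and
$z$ acts on these vectors by $1,\xi,-\xi,-1$. For $U\in\Omega$ put
$v_U=\sum_M\omega_M(U)e_M$. This is $2\sqrt N$ times the projection of $Se_U$
to $\BC^\cM$.

{\bf Lemma 2.6.} The basis can be chosen so that $St_2=\pm t_2$,
$v_U=\pm2t_0$ for even $U$, and $v_U=\pm2t_3$ for odd $U$. In case (A) we
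have moreover $Tt_1=\lambda_0t_2$ and $St_2=\lambda_0^{-2}t_2$ for a scalar
$\lambda_0$.

{\bf Proof.} We have $zv_U=b(z,U)v_U$, and $v_U\perp t_1$ by \eqref{pp}. Also
$D_USe_{P^\pm}=\mp\frac14t_1v_U$. For even $U$, Lemma 2.5 gives
$N_{UP^\pm}^{P^+}=\frac12\pm\frac1{16}(v_U,t_0)$. For odd $U$ it gives
$N_{UP^\pm}^{M}=\frac12\pm\frac14(S(t_1v_U),e_M)$. These numbers are
nonnegative integers, so
\begin{equation}\label{two}
(v_U,t_0)=\pm8\quad(U\mbox{ even}),\qquad
(S(t_1v_U),e_M)=\pm2\quad(U\mbox{ odd},\ M\in\cM).
\end{equation}

Let $\xi=1$, so that we are in case (A). For even $U$ the vector $v_U$ is a
multiple of $t_0$, and we are done by \eqref{two}. The vectors $Tt_1$ and
$\overline{Tt_1}$ lie in the plane spanned by $t_2,t_3$, and $S$ exchanges
them. If they were independent, the plane would be $S$-stable, and $v_U$ would
vanish for odd $U$. This contradicts \eqref{two}. So $Tt_1$ is proportional to
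a real vector, and we may assume $Tt_1=\lambda_0t_2$. Then
$St_2=\lambda_0^{-2}t_2$. Hence for odd $U$ the vector $v_U$ is a multiple of
$t_3$, and the multiple is $\pm2$ by \eqref{two}.

Let $\xi=-1$. For odd $U$ we have $v_U=c_Ut_3$. Since $St_2$ has norm 2,
\eqref{two} gives $|c_U|\ge2$. The vector $St_3$ is supported on odd objects
and is orthogonal to $\cV_+$, $p$ and $p'$. So it is supported on the $N/4$ odd
objects of $\Omega$, where its coordinates are $2c_U/\sqrt N$. Thus
$\sum c_U^2=N$, and $c_U=\pm2$. By \eqref{two}, $St_2$ now lies in $\BC^\cM$
and has entries $\pm1$. It is fixed by $z$, so it is $\pm t_0$ or $\pm t_2$.
The first is impossible, since $(St_0,u_0)\ne0$. So $St_2=\pm t_2$. For even
$U$ we get $v_U\perp t_2$, whence $v_U=\pm2t_0$. In case (A) the vector $Tt_1$
is a combination of $t_0$ and $t_2$ whose image under $S$ is orthogonal to
$u_0$. So $Tt_1=\lambda_0t_2$, and again $St_2=\lambda_0^{-2}t_2$. \sq

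Divide $\cM$ into two pairs according to the sign of $t_3$. The pairs are
exchanged by $z$. The two members of a pair have opposite $\tau$, the same
twist, and the same value of $\omega_M(U)$ for every $U\in\Omega$.

We return to general $a$. Put $L=K$ if $a=4$, and let $L$ be the union of $K$
and the set of these two pairs if $a=2$. Thus $|L|=4$. Put
$\Lambda=L\sqcup\Omega$. For $\lambda\in\Lambda$ let $f_\lambda$ be $u_k$,
$(e_M+e_{M'})/\sqrt2$ or $e_U$, according to the type of $\lambda$, and let
$\cV_-$ be the span of these vectors. Let $\cV_0$ be the span of the
differences $e_W-e_{W'}$ within the pairs of objects with $\gamma=1/2$. By
\eqref{Sp}, \eqref{pp} and Lemma 2.6, $\cV_0$ is $S$-stable. Hence we have

{\bf Corollary 2.2.} The orthogonal decomposition
$\cV=\cV_+\oplus\cV_-\oplus\cV_0$ is stable under $S$ and $T$. \sq

\subsection{The second block comes from a metric group}
Put $w_\lambda=1$ on $L$ and $w_\lambda=2$ on $\Omega$, so that
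$\sum w_\lambda=N$. Define real functions $y_\lambda$ on $\Lambda$ by
$$(Sf_\lambda,f_\mu)=-\frac{\sqrt{w_\lambda w_\mu}}{2\sqrt N}\,y_\lambda(\mu).$$
Then $y_\lambda(\mu)=y_\mu(\lambda)$, and $y_0=2$ by \eqref{Su}. Write
$\BE(\varphi)=\frac1N\sum_\mu w_\mu\varphi(\mu)$. The orthogonality of $S$ says
that
\begin{equation}\label{orth}
\BE(y_\lambda y_\mu)=4\delta_{\lambda,\mu}/w_\lambda.
\end{equation}

The functions $y_l/2$, $l\in L$, take values $\pm1$ and form a group. Indeed,
$y_k/2=b(k,\cdot)$ and $y_{k\lambda}=b(k,\cdot)y_\lambda$ for $k\in K$. If $l$
is one of the two pairs, then $y_l=\pm2$ on $K$, and also on $\Omega$ by Lemma
2.6. Its values at the two pairs agree up to sign, so they are $\pm2$ by
\eqref{orth}.

Write $y_\lambda y_\mu=\sum_\nu r_{\lambda\mu}^\nu y_\nu$. Evaluation at 0
gives $\sum_\nu r_{\lambda\mu}^\nu=2$.

{\bf Lemma 2.7.} Every product $y_\lambda y_\mu$ is a sum of two of the
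functions $y_\nu$, possibly equal.

{\bf Proof.} Let $U,V\in\Omega$. The operator $D_U$ multiplies $f_\mu$ by
$y_U(\mu)$. Hence
$$(D_USe_V,Sf_\nu)=\tfrac14\sqrt{2w_\nu}\,\BE(y_Uy_Vy_\nu)=
\sqrt{2/w_\nu}\;r_{UV}^\nu.$$
Since $SD_USe_V\in\cV_-$, this shows that $r_{UV}^\nu=(D_USe_V,Se_W)$ if
$\nu=W\in\Omega$, and also if $\nu$ is a pair containing $W$. By Lemma 2.5
these numbers are integers. For $k\in K$ we have $r_{UV}^k=\delta_{kU,V}$. So
all $r_{UV}^\nu$ are integers.

For $l\in L$, \eqref{orth} gives $y_Uy_l/2=\sum_{V\in\Omega}r_{UV}^ly_V$.
Comparing norms and values at 0, we see that one of these coefficients is 1
and the others vanish. This proves the Lemma when $\lambda$ or $\mu$ is in $L$.

Now fix $U$, and let $V,W$ run over $\Omega$. By the above,
$$\sum_{V,W}r_{UV}^W=2|\Omega|-4=N-8.$$
By \eqref{orth} and symmetry, $\sum_Vy_V(\mu)^2=2N/w_\mu-8$. In particular
$\sum_{\mu\in\Lambda}y_U(\mu)^2=N+8$. Therefore
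$$16+2\sum_{V,W}(r_{UV}^W)^2=\sum_V\BE(y_U^2y_V^2)=
2\sum_{\mu\in\Lambda}y_U(\mu)^2-8\,\BE(y_U^2)=2N.$$
So the integers $r_{UV}^W$ satisfy $\sum r(r-1)=0$, and each is 0 or 1. \sq

{\bf Lemma 2.8.} There is an abelian group $\Gamma$ of order $N$ with
$\Lambda=\Gamma/\pm1$, $L=\Gamma_2$ and
$y_\lambda y_\mu=y_{\lambda+\mu}+y_{\lambda-\mu}$.

{\bf Proof.} By Lemma 2.7, $\Lambda$ has a commutative associative
multiplication with values in unordered pairs and with unit 0. By \eqref{orth},
0 occurs in the product of $\lambda$ and $\mu$ exactly when $\lambda=\mu$. Such
a structure is called an involutive commutative two-valued group. Write
$y_\lambda^2=y_0+y_{2\lambda}$. We use the classification by V.~Buchstaber,
A.~Gaifullin and A.~Veselov \cite{BGV}. It says that a finite structure of this
kind is $\Gamma/\pm1$ for an abelian group $\Gamma$, unless it belongs to their
unipotent or special series. In these two series $2(2\lambda)=0$ for all
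$\lambda$.

Suppose that $2(2\lambda)=0$, that is $2\lambda\in L$, for all $\lambda$. Then
$\sum_Vy_V^2$ lies in the span of the $y_l$, $l\in L$, and hence so does the
characteristic function of $L$. A nonzero idempotent in this span has mean at
least $1/4$. So $N\le16$ and $n=2$. Then $\Omega=\{U,U'\}$, and the four $y_l$
are the four summands of $y_U^2$ and $y_Uy_{U'}$. This is the structure
$(\BZ/4\times\BZ/2)/\pm1$.

So $\Lambda=\Gamma/\pm1$ in all cases. The elements of $L$ are those with
$y_l^2=2y_0$, so $L=\Gamma_2$ and $|\Gamma|=4+2|\Omega|=N$. \sq

Thus $\Gamma$ is the product of a group $\Gamma'$ of odd order and a 2-group.
The 2-group is $L$ if $4\mid n$, and it is $\BZ/4\times\BZ/2$ otherwise.
Evaluation at $\mu$ is a character of the algebra of even elements of
$\BC[\Gamma]$. So $y_\lambda(\mu)=\psi_\mu(\lambda)+\psi_\mu(\lambda)^{-1}$ for
some $\psi_\mu\in\hat\Gamma$. Define an even function $q$ on $\Gamma$ by
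$Tf_\lambda=q(\lambda)f_\lambda$, and put
$\langle\lambda,\mu\rangle=q(\lambda+\mu)/(q(\lambda)q(\mu))$.

{\bf Lemma 2.9.} The pair $(\Gamma,q)$ is a metric group with
$\sum_\Gamma q=-\sqrt N$, and $S$ acts on $\cV_-$ by $-S^\Gamma$. If $4\nmid n$
then the values of $q$ on $L$ are $1,-1,i,-i$.

{\bf Proof.} On $\cV_-$ the relation $STS=T^{-1}ST^{-1}$ reads
$$\BE(q\,y_\lambda y_\mu)=-\frac2{\sqrt N}\,\frac{y_\lambda(\mu)}{q(\lambda)q(\mu)}.$$
For $\mu=0$ it gives $\BE(qy_\lambda)=-2/(\sqrt Nq(\lambda))$, and in
particular $\sum_\Gamma q=-\sqrt N$. Substituting this back and conjugating, we
get
\begin{equation}\label{bal}
\langle\lambda,\mu\rangle+\langle\lambda,-\mu\rangle=y_\lambda(\mu)=
\psi_\mu(\lambda)+\psi_\mu(\lambda)^{-1}.
\end{equation}
It suffices to prove that $\langle\ ,\ \rangle$ is a bicharacter. Nondegeneracy
then follows, because $y_\lambda\ne y_0$ for $\lambda\neq0$. We use that two
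complex numbers of modulus 1 with nonzero sum are determined by the sum, up to
order.

Let $\lambda\in\Gamma'$ and let $\mu$ be in the 2-group. The roots of unity
$\psi_\mu(\lambda)$ and $\psi_\lambda(\mu)$ have coprime orders and equal real
parts, so both are 1. Hence $q(\lambda+\mu)=q(\lambda)q(\mu)$, and we may treat
the two factors separately.

On $\Gamma'$ the sum \eqref{bal} never vanishes. So
$\langle\lambda,\mu\rangle$ has odd order, and
$q(\lambda+\mu)q(\lambda-\mu)=q(\lambda)^2q(\mu)^2$. This parallelogram law
implies that $\langle\ ,\ \rangle^2$, and hence $\langle\ ,\ \rangle$, is a
bicharacter of $\Gamma'$. It is nondegenerate by \eqref{bal}.

For $l\in L$ formula \eqref{bal} shows that $\langle\cdot,l\rangle=y_l/2=\psi_l$
is a character of $\Gamma$. This settles the case $4\mid n$. Otherwise let
$\lambda$ have order 4. The character $\psi_{2\lambda}=y_\lambda^2/2-1$ is
nontrivial, but it is trivial on $L$ and on $\Gamma'$. So
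$\langle\lambda,2\lambda\rangle=-1$, and $q(3\lambda)=q(\lambda)$ gives
$q(2\lambda)=-1$. Choose $l\in L\setminus\{0,2\lambda\}$ with
$\langle\lambda,l\rangle=1$. Then $q(j\lambda+l)=q(j\lambda)q(l)$ for all $j$,
and the sum of $q$ over the 2-group is $2q(\lambda)(1+q(l))$. The sum of $q$
over $\Gamma'$ is $\sqrt{N/8}$ times a fourth root of 1. Hence
$q(\lambda)(1+q(l))/\sqrt2$ is a fourth root of 1. So $q(l)=\pm i$ and
$q(\lambda)^4=-1$. Then $q(j\lambda)=q(\lambda)^{j^2}$, and $q$ is a quadratic
form. \sq

Parts (b) and (c) of the Main Theorem are proved. Together with (F2) they give,
for all $j\ge1$,
\begin{equation}\label{nu}
\frac1n\sum_{g\in A}\nu_j(\rho_g)=\frac12\,|\{g\in A:jg=0\}|+
\frac1{2\sqrt N}\sum_\Gamma q^j.
\end{equation}
For $j=2$, Lemma 2.1 turns this into
\begin{equation}\label{q2}
\sum_\Gamma q^2=(2-a)\sqrt N.
\end{equation}

\subsection{Categories with $|A_2|=2$}
Here the Sylow 2-subgroup of $A$ is cyclic. In case (B) we would have $4\nmid
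n$ and $q=\pm1$ on $L$, contrary to Lemma 2.9. So we are in case (A). Thus
$q(z)=\xi=(-1)^{n/2}$, the objects $P^\pm$ and $zP^\pm$ have twist 1, and the
two pairs in $\cM$ have twists $\pm\lambda_0$. If $4\nmid n$ then
$\lambda_0=\pm i$ by Lemma 2.9. If $4\mid n$ then \eqref{q2} gives
$0=\sum_Lq^2=2+2\lambda_0^2$, so again $\lambda_0=\pm i$. Hence $St_2=-t_2$.

In each pair let $W_h^\pm$ be the object with $\tau=\pm1$. Let $h_1,h_2$ be the
labels of $P^\pm$ and $zP^\pm$, and let $h_3,h_4$ be the labels with $q=i,-i$.
Then \eqref{pp} and $St_2=-t_2$ say that
$$S(p_{h_1}+p_{h_2})=p_{h_1}+p_{h_2},\quad
S(p_{h_1}-p_{h_2})=p_{h_3}+p_{h_4},\quad
S(p_{h_3}-p_{h_4})=p_{h_4}-p_{h_3}.$$
Since $S^2=1$, this is the matrix in (d).

\subsection{Categories with $|A_2|=4$}
Here $4\mid n$ and $\Gamma=K\times\Gamma'$, so $q$ is nondegenerate on $K$.
Hence $K$ is also a direct factor of $G=A\times\hat A$. It follows that $A$ has
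a direct factor $\BZ/2$, which completes the proof of (a).

On $K\subset G_2$ the form $q$ takes values $\pm1$, so $\sum_Kq=2\kappa$ with
$\kappa=\pm1$. Put $N'=|\Gamma'|=n^2/4+1$. Lemma 2.9 and \eqref{q2} give
$\sum_{\Gamma'}q=-\kappa\sqrt{N'}$ and $\sum_{\Gamma'}q^2=-\sqrt{N'}$. The ratio
of these two Gauss sums is the Jacobi symbol $(2/N')$. So
$\kappa=(2/N')=(-1)^{n/4}$.

The space $\cV_0$ is the sum of three $T$-stable subspaces, one for each
nontrivial coset of $K$ in $G_2$. The coordinates of the vector \eqref{Sp} are
0 and $\pm1/2$, so exactly eight are nonzero. Its support is stable under $K$
and is a union of pairs, so it corresponds to a single coset. Thus $S$ permutes
the three subspaces. As $S^2=(ST)^3=1$, the permutation is trivial.

The subcategory $\cK$ is modular, so $\cZ=\cK\boxtimes\cB$, where $\cB$ is the
centralizer of $\cK$; see \cite{M2}. The normalized Gauss sum of $\cB$ is
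$\kappa$. Choose the signs so that $kW_h^\pm=W_{h+k}^\pm$ for nonzero
$h\in G_2\cap K^\perp$. For such $h$ we have just seen that $p_h$ is an
eigenvector of the $S$-matrix of $\cB$. The relation $(S_\cB T_\cB)^3=\kappa$
shows that the eigenvalue is $\kappa q(h)$. This is (e), and the Main Theorem
is proved. \sq

If $8\mid n$ then $\cK\simeq\cZ(\Ve_{\BZ/2})$. In this case $\cC$ can be
de-equivariantized by either of the two bosons of $\cK$, and the resulting
category has center $\cB$, see \cite[Proposition 2.10]{ENO}. For
$A=\BZ/4\times\BZ/2$ this is how an Asaeda--Haagerup category arises in
\cite{GIS}. So part (e) also gives the modular data of all its analogues for
larger groups.

\end{document}
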